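\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathsf G}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Psf}{\mathsf P}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lcon}{\Lambda^{\rm con}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title[The dichotomy for transverse groups]{A short proof of the
Hopf-Tsuji-Sullivan dichotomy for transverse groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canary, Zhang and Zimmer established a Hopf-Tsuji-Sullivan dichotomy for
transverse subgroups of semisimple Lie groups. We give a short proof of their
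theorem, in its full generality, which takes place entirely on the limit set.
A single $L^2$ estimate for sums of shadows yields both the full measure of the
conical limit set and the ergodicity of the action on pairs. No flow, invariant
measure, ergodic theorem or differentiation theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-elementary Kleinian group with a conformal measure on its limit set
behaves in one of two opposite ways. If the Poincar\'e series diverges in the
dimension of the measure, then almost every limit point is conical and the
action on pairs of limit points is ergodic. If it converges, then almost no
limit point is conical and the action on pairs is dissipative. This is the
Hopf-Tsuji-Sullivan dichotomy, see \cite{sullivan,roblin}. Canary, Zhang and
Zimmer \cite{CZZ} extended it to transverse subgroups of semisimple Lie groups.
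Their proof, like the later proofs of Kim, Oh and Wang \cite{KOW} and of Blayac,
Canary, Zhu and Zimmer \cite{BCZZ}, constructs a substitute for the geodesic
flow, equips it with an invariant measure, and shows that it is ergodic.

In this paper we show that all of this can be bypassed. The second moment
estimate which is traditionally used to produce conical limit points already
implies ergodicity on pairs, by the Cauchy-Schwarz inequality.

\medskip

Let $\GG$ be a connected semisimple real Lie group with finite center and no
compact factors, for instance $\mathsf{PSL}(d,\mathbb R)$ or
$\mathsf{PSL}(d,\mathbb C)$, and let $\theta$ be a symmetric set of simple
restricted roots. A $\Psf_\theta$-transverse subgroup $\Gamma\subset\GG$ has a
limit set $\Lambda=\Lambda_\theta(\Gamma)$ in the flag manifold
$\GG/\Psf_\theta$. We write $\Lcon$ for the conical limit set and
$\Lambda^{(2)}$ for the set of pairs of distinct points of $\Lambda$. A linear
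form $\phi\in\mfa_\theta^*$ has an opposite form $\bar\phi$, and a Poincar\'e
series and critical exponent
$$
Q^\phi_\Gamma(s)=\sum_{\gamma\in\Gamma}e^{-s\phi(\kappa_\theta(\gamma))},
\qquad
\delta^\phi(\Gamma)=\inf\{s>0:Q^\phi_\Gamma(s)<+\infty\}.
$$
A \emph{$\phi$-Patterson-Sullivan measure of dimension $\beta$} is a
$\Gamma$-quasi-invariant Borel probability measure $\mu$ on $\Lambda$ with
$$
\frac{d\gamma_*\mu}{d\mu}=e^{-\beta\phi(B_\theta(\gamma^{-1},\cdot))}
\quad\text{for all }\gamma\in\Gamma.
$$
Here $\kappa_\theta$ is the partial Cartan projection and $B_\theta$ is the
partial Iwasawa cocycle. Section~\ref{sec:background} contains the remaining
definitions. We prove the following result, which is \cite[Thm.\ 1.4]{CZZ} for
general $\GG$.

\begin{theorem}[{see Propositions \ref{prop:consequences}, \ref{prop:conical}
and \ref{prop:convergent}, Theorem \ref{thm:ergodic} and Corollary
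\ref{cor:final}}]\label{thm:main}
Let $\Gamma\subset\GG$ be non-elementary and $\Psf_\theta$-transverse, and let
$\phi\in\mfa_\theta^*$ satisfy $\delta:=\delta^\phi(\Gamma)<+\infty$. Let $\mu$
and $\bar\mu$ be Patterson-Sullivan measures of dimension $\beta$ for $\phi$ and
$\bar\phi$ respectively. Then $\beta\ge\delta$, and the following holds.
\begin{itemize}
\item If $Q_\Gamma^\phi(\beta)=+\infty$, then $\beta=\delta$, there are no other
Patterson-Sullivan measures of dimension $\delta$ for $\phi$ or $\bar\phi$, and:
\begin{enumerate}
\item $\mu(\Lcon)=\bar\mu(\Lcon)=1$, and neither measure has atoms.
\item $\Gamma$ acts conservatively on $(\Lambda^{(2)},\bar\mu\otimes\mu)$.
\item $\Gamma$ acts ergodically on $(\Lambda^{(2)},\bar\mu\otimes\mu)$.
\item $\Gamma$ acts ergodically on $(\Lambda,\mu)$ and on $(\Lambda,\bar\mu)$.
\end{enumerate}
\item If $Q_\Gamma^\phi(\beta)<+\infty$, then:
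\begin{enumerate}[label=(\Roman*)]
\item $\mu(\Lcon)=\bar\mu(\Lcon)=0$.
\item $\Gamma$ acts dissipatively on $(\Lambda^{(2)},\bar\mu\otimes\mu)$.
\item $\Gamma$ does not act ergodically on $(\Lambda^{(2)},\bar\mu\otimes\mu)$.
\end{enumerate}
\end{itemize}
\end{theorem}

We use no result of \cite{CZZ,KOW,BCZZ}. Besides elementary measure theory and
the standard material in Section~\ref{sec:background}, the only fact we quote
is that a non-elementary convergence group acts minimally on its limit set.

\subsection{The strategy of the proof}
Each $\gamma\in\Gamma$ contracts a set $D(\gamma)$, which is most of $\Lambda$,
onto a small set $S(\gamma)$, its shadow. It therefore maps
$$
S(\gamma^{-1})\times D(\gamma)\quad\text{onto}\quad
D(\gamma^{-1})\times S(\gamma),
$$
and it does so with bounded distortion of $\bar\mu\otimes\mu$. Let $f(x,y)$ be
an invariant function. Its oscillation in $y$ over most of $\Lambda$, for $x\in
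S(\gamma^{-1})$, is then controlled by its oscillation in $y$ over the small set
$S(\gamma)$. The latter would be negligible if $f$ were continuous. The second
moment estimate says that averaging over the shadows of the elements of a large
ball in $\Gamma$ is bounded on $L^2$, uniformly in the radius. So on average $f$
may be replaced by a continuous function, and it follows that $f$ does not
depend on $y$. By symmetry, it does not depend on $x$ either.

\subsection*{Historical remarks}
The contribution of this paper is the ergodicity argument of
Section~\ref{sec:ergodic}, together with Lemma~\ref{lem:thin} on which it rests.
The preparatory statements are known in some form, and we include direct proofs
so that the entire argument is visible.
\begin{enumerate}
\item In \cite{CZZ}, the group is made to act on a properly convex domain, and
Coud\`ene's version \cite{coudene} of the Hopf argument is applied to the
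geodesic flow of the Hilbert metric. Kim, Oh and Wang \cite{KOW} work with a
Weyl chamber flow instead. Both papers also prove statements about their flows.
These are not part of Theorem~\ref{thm:main} and we do not treat them.

\item The framework closest to ours is that of Blayac, Canary, Zhu and Zimmer
\cite{BCZZ}, who showed that a convergence action and a suitable cocycle are
enough for Patterson-Sullivan theory. We use their shadows, which go back to
Quint \cite{quint}. The results of Sections~\ref{sec:shadows}
and~\ref{sec:consequences} have counterparts in \cite{BCZZ} and \cite{CZZ}; see
Kim and Zimmer \cite{KZ} for a further abstraction. To prove ergodicity on
pairs, \cite{BCZZ} builds a measurable flow space and a Bowen-Margulis-Sullivan
measure from a Gromov product.

\item Second moment estimates were used in this subject by Aaronson and Sullivan
\cite{AS} and by Roblin \cite{roblin}. Proposition~\ref{prop:L2} is essentially
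the version in \cite[Sec.\ 9]{CZZ}, where it is combined with the Kochen-Stone
lemma to show that $\Lcon$ has positive measure. The device of restricting a
Patterson-Sullivan measure to an invariant set also appears there.

\item Bader and Furman \cite{BF} prove ergodicity on pairs for hyperbolic groups
by showing that the oscillation of an invariant function along the fibers of
each projection vanishes. We follow this scheme, with an average over the group
in place of their Lebesgue differentiation argument. Comparison with continuous
functions is Hopf's idea. Uniform bounds on averages over the group play a
similar role in the work of Bader and Muchnik \cite{BM} and Garncarek
\cite{garncarek} on boundary representations.
\end{enumerate}

\section{Background and notation}\label{sec:background}

This section fixes notation. The definitions agree with those of \cite{CZZ}, and
the structure theory can be found in \cite{knapp}.

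\subsection{Semisimple Lie groups}
Fix an Iwasawa decomposition $\GG=\Ksf e^{\mfa}\mathsf N$, with closed positive
chamber $\mfa^+$, simple restricted roots $\Delta$, root spaces $\mathfrak
g_\alpha$ and fundamental weights $\omega_\alpha$. Every $g\in\GG$ can be
written as $g=ke^{\kappa(g)}\ell$ with $k,\ell\in\Ksf$ and a unique
$\kappa(g)\in\mfa^+$. Let $w\in\Ksf$ represent the longest element of the Weyl
group. The opposition involution $\iota=-{\rm Ad}(w)$ of $\mfa$ satisfies
$\iota(\kappa(g))=\kappa(g^{-1})$.

Let $\theta\subset\Delta$ be \emph{symmetric}, that is, invariant under $\iota$.
Set $\mfa_\theta=\bigcap_{\alpha\in\Delta\setminus\theta}\ker\alpha$, let
$p_\theta:\mfa\to\mfa_\theta$ be the projection which preserves $\omega_\alpha$
for all $\alpha\in\theta$, and set $\kappa_\theta=p_\theta\circ\kappa$. Using
$p_\theta$, we identify $\mfa_\theta^*$ with the span of
$\{\omega_\alpha\}_{\alpha\in\theta}$. If $\phi\in\mfa_\theta^*$, then
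$\bar\phi:=\phi\circ\iota$ lies in $\mfa_\theta^*$ and
\begin{equation}\label{eq:bar}
\bar\phi(\kappa_\theta(g))=\phi(\kappa_\theta(g^{-1})).
\end{equation}

Let $\Sigma_\theta^+$ be the set of positive roots outside the span of
$\Delta\setminus\theta$, and set $\mathfrak
u^\pm=\bigoplus_{\alpha\in\Sigma^+_\theta}\mathfrak g_{\pm\alpha}$. The
normalizer of $\mathfrak u^+$ is the parabolic subgroup $\Psf_\theta$. We give
$\Fc_\theta=\GG/\Psf_\theta$ a $\Ksf$-invariant Riemannian distance $\d$ and the
two base points $o^+=\Psf_\theta$ and $o^-=w\Psf_\theta$. A pair of flags is
\emph{transverse} if it lies in the $\GG$-orbit of $(o^+,o^-)$. We need three
standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item The flags transverse to $o^-$ form an open set (the open Bruhat cell), and
$X\mapsto e^Xo^+$ is a diffeomorphism from $\mathfrak u^-$ onto this set.
\item If $g=ke^{\kappa(g)}\ell$ and $\alpha(\kappa(g))>0$ for all
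$\alpha\in\theta$, then the flag $U_\theta(g):=ko^+$ depends only on $g$, and
$U_\theta(g^{-1})=\ell^{-1}o^-$.
\item For $k\in\Ksf$ set $B_\theta(g,ko^+)=p_\theta(H)$, where $gk\in\Ksf
e^H\mathsf N$. This defines a continuous map
$B_\theta:\GG\times\Fc_\theta\to\mfa_\theta$ with
$B_\theta(gh,x)=B_\theta(g,hx)+B_\theta(h,x)$, see \cite[Lem.\ 6.1 and
6.2]{quint}. By definition, $B_\theta(k,\cdot)=0$ for $k\in\Ksf$ and
$B_\theta(e^H,o^+)=p_\theta(H)$ for $H\in\mfa$.
\end{enumerate}

\subsection{Transverse groups}
For a subgroup $\Gamma\subset\GG$, we write $\gamma\to\infty$ when $\gamma$
leaves every finite subset of $\Gamma$. Suppose that
$\alpha(\kappa(\gamma))\to+\infty$ as $\gamma\to\infty$, for all
$\alpha\in\theta$. Then $\Gamma$ is discrete, hence countable. Its \emph{limit
set} $\Lambda$ is the compact $\Gamma$-invariant set formed by the limits of
sequences $U_\theta(\gamma_n)$ with $\gamma_n\to\infty$. Such a group is
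\emph{$\Psf_\theta$-transverse} if any two distinct points of $\Lambda$ are
transverse, and \emph{non-elementary} if $\Lambda$ is infinite. These groups
were introduced by Kapovich, Leeb and Porti \cite{KLP}.

A point $x\in\Lambda$ is \emph{conical} if there are $a\ne b$ in $\Lambda$ and
$g_n\in\Gamma$ with $g_nx\to a$ and $g_ny\to b$ for all
$y\in\Lambda\setminus\{x\}$. The set $\Lcon$ of conical points is
$\Gamma$-invariant.

Suppose $\Gamma$ acts on a space with a quasi-invariant measure. A set $W$ of
positive measure is \emph{wandering} if $\{\gamma:\gamma z\in W\}$ is finite for
almost every $z\in W$. The action is \emph{conservative} if there is no
wandering set, and \emph{dissipative} if countably many wandering sets cover
almost all of the space.

\subsection{Standing conventions}
From now on $\Gamma$, $\phi$, $\delta$, $\beta$, $\mu$ and $\bar\mu$ are as in
Theorem~\ref{thm:main}, and $m=\bar\mu\otimes\mu$. We abbreviate
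$$
\norm{\gamma}=\phi(\kappa_\theta(\gamma)),\qquad \sigma=\phi\circ B_\theta,
\qquad \bar\sigma=\bar\phi\circ B_\theta .
$$
The transformation rule for $\mu$ then reads
\begin{equation}\label{eq:conformal}
\mu(\gamma A)=\int_Ae^{-\beta\sigma(\gamma,x)}\,d\mu(x).
\end{equation}
For $T\ge0$ let
$$
\Gamma_T=\{\gamma\in\Gamma:\norm\gamma\le T\}\quad\text{and}\quad
Q_T=\sum_{\gamma\in\Gamma_T}e^{-\beta\norm\gamma}.
$$
Since $\delta<+\infty$, each $\Gamma_T$ is finite. So $\norm\gamma$ is bounded
below and tends to $+\infty$ as $\gamma\to\infty$. Also $Q_T\ge1$, and $Q_T$
increases to $Q^\phi_\Gamma(\beta)$.

By \eqref{eq:bar}, replacing $\phi$ with $\bar\phi$ replaces $\Gamma_T$ with
$\Gamma_T^{-1}$, and changes neither $Q_T$ nor the Poincar\'e series. Hence
whatever we prove for $(\phi,\mu)$ also holds for $(\bar\phi,\bar\mu)$.

Fix $\epsilon_0>0$ and three points $p_1,p_2,p_3\in\Lambda$ at mutual distance
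at least $4\epsilon_0$. Then:
\begin{equation}\label{eq:three}
\text{given two points of $\Lambda$, some $p_i$ is at distance at least
$2\epsilon_0$ from both.}
\end{equation}
The letter $\epsilon$ always denotes a number in $(0,\epsilon_0]$. The constants
implicit in $O(1)$, $\lesssim$ and $\asymp$ depend only on $\epsilon$ and on the
data fixed above.

\section{A shadow lemma on the limit set}\label{sec:shadows}

In this section we define shadows, estimate their measure, and determine what
happens when two of them meet.

For $\gamma\in\Gamma$, let $\gamma^+$ be a point of $\Lambda$ nearest to
$U_\theta(\gamma)$, chosen arbitrarily in the finitely many cases where
$U_\theta(\gamma)$ is undefined. Set $\gamma^-=(\gamma^{-1})^+$. By compactness,
$\d(\gamma^+,U_\theta(\gamma))\to0$ as $\gamma\to\infty$. In particular, every
point of $\Lambda$ is a limit of points $\gamma_n^+$ with $\gamma_n\to\infty$.
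Define
$$
D_\epsilon(\gamma)=\{x\in\Lambda:\d(x,\gamma^-)\ge\epsilon\}
\quad\text{and}\quad S_\epsilon(\gamma)=\gamma D_\epsilon(\gamma).
$$
The \emph{shadow} $S_\epsilon(\gamma)$ is compact, does not depend on $\phi$,
and grows as $\epsilon$ decreases.

The next lemma is our only use of Lie theory and of transversality. Compare
\cite[Sec.\ 5.1]{KLP} for the first part and \cite[Lem.\ 6.5]{quint} for the
second.

\begin{lemma}\label{lem:contraction}
For every $\epsilon$:
\begin{enumerate}
\item $\sup_{x\in S_\epsilon(\gamma)}\d(x,\gamma^+)\to0$ as $\gamma\to\infty$.
\item $\sigma(\gamma,x)=\norm\gamma+O(1)$ for all $\gamma\in\Gamma$ and
$x\in D_\epsilon(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_n\to\infty$ and $x_n\in D_\epsilon(\gamma_n)$. Since each function
$\sigma(\gamma,\cdot)$ is bounded, it is enough to find a subsequence along
which $\d(\gamma_nx_n,\gamma_n^+)\to0$ and
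$\sigma(\gamma_n,x_n)-\norm{\gamma_n}$ is bounded.

Write $\gamma_n=k_na_n\ell_n$ with $a_n=e^{\kappa(\gamma_n)}$, and pass to a
subsequence so that $\ell_n\to\ell$ and $x_n\to x$. By (F2),
$\gamma_n^-\to\ell^{-1}o^-$. So $x$ and $\ell^{-1}o^-$ are distinct points of
$\Lambda$, and hence $\ell x$ is transverse to $o^-$. By (F1), for large $n$ we
have $\ell_nx_n=e^{X_n}o^+$ with $X_n$ bounded in $\mathfrak u^-$. Every root in
$\Sigma_\theta^+$ tends to $+\infty$ on $\kappa(\gamma_n)$, so $Y_n:={\rm
Ad}(a_n)X_n\to0$. Now consider the identity
$$
\gamma_n\,\ell_n^{-1}e^{X_n}=k_ne^{Y_n}a_n.
$$
Applying both sides to $o^+$ gives $\gamma_nx_n=k_ne^{Y_n}o^+$. Thus
$\d(\gamma_nx_n,U_\theta(\gamma_n))=\d(e^{Y_n}o^+,o^+)\to0$, and so
$\d(\gamma_nx_n,\gamma_n^+)\to0$. Applying $\sigma(\cdot,o^+)$ to both sides and
using (F3) gives
$$
\sigma(\gamma_n,x_n)+\sigma(e^{X_n},o^+)=\sigma(e^{Y_n},o^+)+\norm{\gamma_n},
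$$
in which the terms involving $X_n$ and $Y_n$ are bounded.
\end{proof}

By part (1), if $\gamma_n\to\infty$, $\gamma_n^+\to a$ and $\gamma_n^-\to b$,
then $\gamma_n\to a$ locally uniformly on $\Lambda\setminus\{b\}$. In other
words, $\Gamma$ acts on $\Lambda$ as a convergence group, and the limit set of
this action is all of $\Lambda$. A convergence group with more than two limit
points acts minimally on its limit set \cite[Thm.\ 2S]{tukia}. Therefore every
Patterson-Sullivan measure has full support in $\Lambda$.

\begin{proposition}[Shadow Lemma]\label{prop:shadow}
$\mu(S_\epsilon(\gamma))\asymp e^{-\beta\norm\gamma}$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:conformal} and Lemma~\ref{lem:contraction}(2),
$\mu(S_\epsilon(\gamma))\asymp e^{-\beta\norm\gamma}\mu(D_\epsilon(\gamma))$. By
\eqref{eq:three}, $D_\epsilon(\gamma)$ contains the $\epsilon_0$-ball in
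$\Lambda$ about some $p_i$, and these three balls have positive measure.
\end{proof}

Conical limit points have the expected description.

\begin{lemma}\label{lem:conical}
A point $x\in\Lambda$ is conical if and only if there is an $\epsilon$ such that
$x\in S_\epsilon(\gamma)$ for infinitely many $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose $x\in S_\epsilon(\gamma_n)$ and $\gamma_n\to\infty$. Along a
subsequence, $\gamma_n^{-1}x\to a$ and $\gamma_n^-\to b$, where
$\d(a,b)\ge\epsilon$. Lemma~\ref{lem:contraction}(1) gives $\gamma_n^+\to x$,
and hence $\gamma_n^{-1}\to b$ on $\Lambda\setminus\{x\}$. So $x$ is conical.

Conversely, suppose $\gamma_n^{-1}x\to a$ and $\gamma_n^{-1}\to b\neq a$ on
$\Lambda\setminus\{x\}$. No element of $\Gamma$ is constant on
$\Lambda\setminus\{x\}$, so $\gamma_n\to\infty$. Along a subsequence,
$\gamma_n^+\to p$ and $\gamma_n^-\to b'$. Then $\gamma_n^{-1}\to b'$ on
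$\Lambda\setminus\{p\}$, so $b'=b$. Thus $x\in S_\epsilon(\gamma_n)$ for large
$n$, provided $\epsilon<\d(a,b)$.
\end{proof}

Finally, $\norm\cdot$ is almost additive when shadows overlap.

\begin{lemma}\label{lem:additive}
If $\norm\gamma\le\norm\eta$ and $S_\epsilon(\gamma)\cap
S_\epsilon(\eta)\neq\emptyset$, then
$$
\norm\eta=\norm\gamma+\norm{\gamma^{-1}\eta}+O(1).
$$
\end{lemma}

\begin{proof}
Set $g=\gamma^{-1}\eta$. By hypothesis there is $u\in D_\epsilon(\gamma)$ with
$g^{-1}u\in D_\epsilon(\eta)$. The cocycle identity and
Lemma~\ref{lem:contraction}(2) give
\begin{equation}\label{eq:u}
\sigma(g^{-1},u)=\sigma(\gamma,u)-\sigma(\eta,g^{-1}u)
=\norm\gamma-\norm\eta+O(1).
\end{equation}
In particular, $\sigma(g^{-1},u)$ is bounded above. If $\d(u,g^+)\ge\epsilon/3$,
then $u\in D_{\epsilon/3}(g^{-1})$, so $\norm{g^{-1}}$ is bounded above, which
leaves finitely many possibilities for $g$. Combining this with
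Lemma~\ref{lem:contraction}(1), we obtain a finite set $\Phi\subset\Gamma$,
independent of $\gamma$, $\eta$ and $u$, such that if $g\notin\Phi$, then both
$u$ and $S_\epsilon(g)$ lie within $\epsilon/3$ of $g^+$.

If $g\in\Phi$, then $\norm g$ and $\sigma(g^{-1},u)$ are $O(1)$, and the lemma
follows from \eqref{eq:u}. If $g\notin\Phi$, use \eqref{eq:three} to pick $z\in
D_\epsilon(g)\cap D_\epsilon(\eta)$. Then $\d(gz,u)\le2\epsilon/3$, so $gz\in
D_{\epsilon/3}(\gamma)$. The lemma follows by applying
Lemma~\ref{lem:contraction}(2) to each term of
$\sigma(\eta,z)=\sigma(\gamma,gz)+\sigma(g,z)$.
\end{proof}

\section{Consequences of the shadow lemma}\label{sec:consequences}

We now prove the inequality $\beta\ge\delta$ and statement (I) of
Theorem~\ref{thm:main}, and then the $L^2$ estimate which drives the divergent
case.

\begin{proposition}\label{prop:consequences}\
\begin{enumerate}
\item $\beta>0$ and $\beta\ge\delta$. In particular, if
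$Q_\Gamma^\phi(\beta)=+\infty$, then $\beta=\delta$.
\item No conical point is an atom of $\mu$.
\item If $Q_\Gamma^\phi(\beta)<+\infty$, then $\mu(\Lcon)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\beta\le0$, the Shadow Lemma provides $c>0$ with
$\mu(S_{\epsilon_0}(\gamma))\ge c$ for all $\gamma$. By
Lemma~\ref{lem:contraction}(1), every non-empty open subset of $\Lambda$
contains one of these shadows. So every point of $\Lambda$ has mass at least
$c$, which is impossible as $\Lambda$ is infinite. Hence $\beta>0$.

Fix $t\ge0$ and $x\in\Lambda$, and consider the elements $\eta$ with
$t<\norm\eta\le t+1$ and $x\in S_{\epsilon_0}(\eta)$. If $\gamma$ minimizes
$\norm\cdot$ among them, then they all satisfy $\norm{\gamma^{-1}\eta}=O(1)$ by
Lemma~\ref{lem:additive}. So their number is bounded independently of $t$ and
$x$. Integrating in $x$ and using the Shadow Lemma, we get
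\begin{equation}\label{eq:annulus}
Q_{t+1}-Q_t\lesssim1\quad\text{for all }t\ge0.
\end{equation}
For $s>\beta$, the terms of $Q_\Gamma^\phi(s)$ with $n<\norm\gamma\le n+1$
therefore add up to $O(e^{-(s-\beta)n})$. So $Q_\Gamma^\phi(s)<+\infty$, and
$\delta\le\beta$. The last assertion holds because $Q_\Gamma^\phi$ converges on
$(\delta,\infty)$.

(2) By Lemma~\ref{lem:conical}, a conical point lies in shadows
$S_\epsilon(\gamma_n)$ with $\norm{\gamma_n}\to+\infty$. Their measures tend to
zero since $\beta>0$.

(3) Here $\sum_\gamma\mu(S_\epsilon(\gamma))<+\infty$, so almost every point
lies in only finitely many of the $S_\epsilon(\gamma)$. Let $\epsilon\to0$ along
a sequence and apply Lemma~\ref{lem:conical}.
\end{proof}

\begin{proposition}\label{prop:L2}
For every $T\ge0$ and every non-negative $r\in L^2(\mu)$,
$$
\sum_{\gamma\in\Gamma_T}\int_{S_\epsilon(\gamma)}r\,d\mu
\lesssim Q_T\,\norm r_{L^2(\mu)}.
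$$
\end{proposition}

\begin{proof}
Let $N_T=\sum_{\gamma\in\Gamma_T}\mathbf 1_{S_\epsilon(\gamma)}$. By the
Cauchy-Schwarz inequality, it suffices to show that $\int N_T^2\,d\mu\lesssim
Q_T^2$. Suppose that $\norm\gamma\le\norm\eta\le T$ and that
$S_\epsilon(\gamma)$ meets $S_\epsilon(\eta)$, and set $g=\gamma^{-1}\eta$.
Since $\norm\gamma$ is bounded below, Lemma~\ref{lem:additive} shows that
$g\in\Gamma_{T+L}$ for some $L\in\mathbb N$ depending only on $\epsilon$.
Together with the Shadow Lemma, it also shows that
$$
\mu(S_\epsilon(\gamma)\cap S_\epsilon(\eta))\lesssim e^{-\beta\norm\eta}
\lesssim e^{-\beta\norm\gamma}e^{-\beta\norm g}.
$$
The pair $(\gamma,g)$ determines $(\gamma,\eta)$, so summing gives $\int
N_T^2\,d\mu\lesssim Q_TQ_{T+L}$. Finally, $Q_{T+L}\le Q_T+O(1)\lesssim Q_T$ by
\eqref{eq:annulus}.
\end{proof}

\section{The conical limit set in the divergent case}\label{sec:conical}

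In this section we prove statement (1) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:conical}
If $Q_\Gamma^\phi(\beta)=+\infty$, then $\mu(\Lcon)=1$ and $\mu$ has no atoms.
\end{proposition}

We use a criterion for an invariant set to be null, which will also give
ergodicity. Call a Borel set $A\subset\Lambda$ \emph{thin} for $\mu$ if
$$
\lim_{T\to\infty}\frac1{Q_T}\sum_{\gamma\in\Gamma_T}
\mu(A\cap S_{\epsilon_0}(\gamma))=0.
$$

\begin{lemma}\label{lem:thin}
If a $\Gamma$-invariant set $A$ is the union of an increasing sequence of sets
$A_n$ which are thin for $\mu$, then $\mu(A)=0$.
\end{lemma}

\begin{proof}
Since $A_n$ is thin, Proposition~\ref{prop:L2} with $r=\mathbf 1_{A\setminus
A_n}$ gives
$$
\limsup_{T\to\infty}\frac1{Q_T}\sum_{\gamma\in\Gamma_T}
\mu(A\cap S_{\epsilon_0}(\gamma))\lesssim\mu(A\setminus A_n)^{1/2}.
$$
Letting $n\to\infty$, we see that $A$ is thin. If $\mu(A)>0$, then
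$\mu|_A/\mu(A)$ is again a $\phi$-Patterson-Sullivan measure of dimension
$\beta$, because $A$ is invariant. The Shadow Lemma for this measure provides
$c>0$ with $\mu(A\cap S_{\epsilon_0}(\gamma))\ge ce^{-\beta\norm\gamma}$ for all
$\gamma$. This contradicts thinness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conical}]
Let $A_n$ be the set of non-conical points which lie in $S_{\epsilon_0}(\gamma)$
for at most $n$ elements $\gamma$. Then $\sum_\gamma\mu(A_n\cap
S_{\epsilon_0}(\gamma))\le n$ and $Q_T\to+\infty$, so $A_n$ is thin. By
Lemma~\ref{lem:conical}, these Borel sets increase to the invariant set
$\Lambda\setminus\Lcon$, which is therefore null by Lemma~\ref{lem:thin}.
Proposition~\ref{prop:consequences}(2) then excludes atoms.
\end{proof}

\section{Non-ergodicity in the convergent case}

Statements (II) and (III) of Theorem~\ref{thm:main} follow quickly from (I).

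\begin{proposition}\label{prop:convergent}
If $Q_\Gamma^\phi(\beta)<+\infty$, then the action of $\Gamma$ on
$(\Lambda^{(2)},m)$ is dissipative and is not ergodic.
\end{proposition}

\begin{proof}
The open sets $W_\epsilon=\{(x,y)\in\Lambda^2:\d(x,y)>\epsilon\}$ exhaust
$\Lambda^{(2)}$. They are infinite by \eqref{eq:three}, and have positive
measure since $m$ has full support. If $(\gamma^{-1}x,\gamma^{-1}y)\in
W_\epsilon$, then one of these two points is at distance at least $\epsilon/2$
from $\gamma^-$, so $x$ or $y$ lies in $S_{\epsilon/2}(\gamma)$. By
Proposition~\ref{prop:consequences}(3), for almost every $(x,y)$ neither $x$ nor
$y$ is conical. So by Lemma~\ref{lem:conical}, almost every pair is sent into
$W_\epsilon$ by only finitely many elements of $\Gamma$. Thus each $W_\epsilon$
is wandering, and the action is dissipative.

If the action were ergodic, almost every orbit would meet every member of a
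countable base of non-empty open sets, and so would be dense. But a dense orbit
has infinitely many points in the infinite open set $W_{\epsilon_0}$.
\end{proof}

\section{Ergodicity in the divergent case}\label{sec:ergodic}

We come to the main point, statement (3) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ergodic}
If $Q_\Gamma^\phi(\beta)=+\infty$, then $\Gamma$ acts ergodically on
$(\Lambda^2,m)$, and hence on $(\Lambda^{(2)},m)$.
\end{theorem}

The relation between $\phi$ and $\bar\phi$ enters through the following change
of variables.

\begin{lemma}\label{lem:rectangle}
For every $\gamma\in\Gamma$ and every Borel function $F\ge0$ on $\Lambda^2$,
$$
\int_{S_\epsilon(\gamma^{-1})\times D_\epsilon(\gamma)}F(\gamma x,\gamma y)\,dm
\lesssim\int_{\Lambda\times S_\epsilon(\gamma)}F\,dm.
$$
\end{lemma}

\begin{proof}
The element $\gamma$ maps the first rectangle into the second. By
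\eqref{eq:conformal}, its Jacobian with respect to $m$ is
$e^{-\beta(\bar\sigma(\gamma,x)+\sigma(\gamma,y))}$. On the first rectangle we
have $y\in D_\epsilon(\gamma)$ and $\gamma x\in D_\epsilon(\gamma^{-1})$. So
Lemma~\ref{lem:contraction}(2) and \eqref{eq:bar} give
$$
\sigma(\gamma,y)=\norm\gamma+O(1)\quad\text{and}\quad
\bar\sigma(\gamma,x)=-\bar\sigma(\gamma^{-1},\gamma x)=-\norm\gamma+O(1).
$$
Hence the Jacobian is $\asymp1$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Let $E\subset\Lambda^2$ be a $\Gamma$-invariant Borel set and let $f=\mathbf
1_E$. For $x\in\Lambda$, set
$$
E_x=\{y:(x,y)\in E\}\quad\text{and}\quad V(x)=\min\{\mu(E_x),1-\mu(E_x)\}.
$$
We claim that for each $c>0$, the set $A=\{V\ge2c\}$ is thin for $\bar\mu$. This
means that
\begin{equation}\label{eq:goal}
\lim_{T\to\infty}\frac1{Q_T}\sum_{\gamma\in\Gamma_T}
\bar\mu(A\cap S_{\epsilon_0}(\gamma^{-1}))=0.
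\end{equation}

Since $\Lambda$ is compact and $\mu$ has no atoms
(Proposition~\ref{prop:conical}), we may fix $\epsilon$ so that every
$\epsilon$-ball has $\mu$-measure at most $c$. For $t\in[0,1]$,
$$
\int_\Lambda\abs{f(x,y)-t}\,d\mu(y)=(1-t)\mu(E_x)+t(1-\mu(E_x))\ge V(x).
$$
Removing the $\epsilon$-ball about $\gamma^-$ and using the invariance of $f$,
we obtain
\begin{equation}\label{eq:oscillation}
\int_{D_\epsilon(\gamma)}\abs{f(\gamma x,\gamma y)-t}\,d\mu(y)\ge c
\quad\text{for all }x\in A,\ \gamma\in\Gamma,\ t\in[0,1].
\end{equation}

Let $h:\Lambda^2\to[0,1]$ be continuous. Take $t=h(\gamma x,\gamma^+)$ in
\eqref{eq:oscillation}, integrate over $x\in A\cap S_\epsilon(\gamma^{-1})$, and
apply Lemma~\ref{lem:rectangle} to $F(x,y)=\abs{f(x,y)-h(x,\gamma^+)}$. This
gives
\begin{equation}\label{eq:one}
\begin{aligned}
c\,\bar\mu(A\cap S_\epsilon(\gamma^{-1}))
&\lesssim\int_{\Lambda\times S_\epsilon(\gamma)}\abs{f(x,y)-h(x,\gamma^+)}\,dm\\
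&\le\int_{S_\epsilon(\gamma)}r\,d\mu+\tau(\gamma)\,\mu(S_\epsilon(\gamma)),
\end{aligned}
\end{equation}
where
$$
r(y)=\int_\Lambda\abs{f(x,y)-h(x,y)}\,d\bar\mu(x),\qquad
\tau(\gamma)=\sup_{x\in\Lambda,\ y\in S_\epsilon(\gamma)}
\abs{h(x,y)-h(x,\gamma^+)}.
$$

Now sum \eqref{eq:one} over $\gamma\in\Gamma_T$. By Proposition~\ref{prop:L2},
the first terms add up to at most a constant times $Q_T\norm r_{L^2(\mu)}\le
Q_T\norm{f-h}_{L^2(m)}$. By Lemma~\ref{lem:contraction}(1) and the uniform
continuity of $h$, we have $\tau(\gamma)\to0$ as $\gamma\to\infty$. Since
$Q_T\to+\infty$, the Shadow Lemma shows that the second terms add up to
$o(Q_T)$. Therefore
$$
\limsup_{T\to\infty}\frac c{Q_T}\sum_{\gamma\in\Gamma_T}
\bar\mu(A\cap S_\epsilon(\gamma^{-1}))\lesssim\norm{f-h}_{L^2(m)}.
$$
The implicit constant does not depend on $h$, and we can choose $h$ to make the
right side arbitrarily small. Since $S_{\epsilon_0}(\gamma^{-1})\subset
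S_\epsilon(\gamma^{-1})$, this proves \eqref{eq:goal}.

The set $\{V>0\}$ is $\Gamma$-invariant, because $E_{\gamma x}=\gamma E_x$ and
$\mu$ is quasi-invariant. It is the increasing union of the thin sets
$\{V\ge1/n\}$, so it is $\bar\mu$-null by Lemma~\ref{lem:thin}. Thus $f$ agrees
almost everywhere with a function of $x$ alone. Exchanging the roles of
$(\phi,\mu)$ and $(\bar\phi,\bar\mu)$ shows that $f$ also agrees almost
everywhere with a function of $y$ alone. By Fubini's theorem, $f$ is almost
everywhere constant.
\end{proof}

\section{Consequences of ergodicity}

The remaining assertions of Theorem~\ref{thm:main} follow from
Theorem~\ref{thm:ergodic} by standard arguments. The one for uniqueness goes
back to Sullivan \cite{sullivan}.

\begin{corollary}\label{cor:final}
If $Q_\Gamma^\phi(\beta)=+\infty$, then:
\begin{enumerate}
\item $\Gamma$ acts conservatively on $(\Lambda^{(2)},m)$.
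\item $\Gamma$ acts ergodically on $(\Lambda,\mu)$ and on $(\Lambda,\bar\mu)$.
\item $\mu$ and $\bar\mu$ are the only Patterson-Sullivan measures of dimension
$\beta=\delta$ for $\phi$ and $\bar\phi$ respectively.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $W$ is wandering. After removing a null set, $W$ is Borel and meets
each orbit in a finite set. Choose a Borel injection $j:\Lambda^{(2)}\to[0,1]$.
Then $z\mapsto\min j(\Gamma z\cap W)$ is an invariant Borel function on $\Gamma
W$, so by ergodicity one of its level sets has positive measure. But each level
set lies in a single orbit, and orbits are null since $\Gamma$ is countable and
$m$ has no atoms.

(2) If $A\subset\Lambda$ is invariant, apply Theorem~\ref{thm:ergodic} to
$\Lambda\times A$ and to $A\times\Lambda$.

(3) If $\mu'$ is a $\phi$-Patterson-Sullivan measure of dimension $\beta$, then
so is $\nu=\frac12(\mu+\mu')$. Both $\mu$ and $\nu$ satisfy
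\eqref{eq:conformal}, so $d\mu/d\nu$ is $\Gamma$-invariant $\nu$-almost
everywhere. By part (2), with $\nu$ in place of $\mu$, it is constant. Hence
$\mu=\nu=\mu'$. The same argument applies to $\bar\mu$.
\end{proof}

\end{document}
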